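\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\no}{\noindent}

\begin{document}
\title{A note on the volume of Short $\mathbb{C}^k$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forn\ae ss and Pal proved that an increasing union of biholomorphic copies of the ball in $\mathbb{C}^k$ has infinite volume and trivial Bergman space if its Kobayashi metric is identically zero. We give a simpler proof, in which no Jacobian is estimated. Such a domain is already filled out by the balls of half the radius, and these carry at most the fraction $4^{-k}$ of the integral of $\lvert f\rvert^2$ for any holomorphic $f$. Hence the integral is zero or infinite. The same argument applies to other exponents, to unions of polydiscs and to abstract manifolds.
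\end{abstract}

\maketitle

\section{Introduction}
\no
Let $k\geq 2$, let $B$ be the unit ball in $\mathbb{C}^k$ and let $\Delta$ be the unit disc. We consider domains $\Omega\subseteq\mathbb{C}^k$ of the form
\begin{equation}\label{union}
\Omega=\bigcup_{i=1}^\infty \Omega_i, \qquad \Omega_1\subseteq\Omega_2\subseteq\cdots, \qquad \Omega_i \text{ biholomorphic to } B.
\end{equation}
The Kobayashi metric of $\Omega$ vanishes identically if, for all $q\in\Omega$ and $\xi\in\mathbb{C}^k$, there are holomorphic maps
\begin{equation}\label{discs}
h:\Delta\rightarrow\Omega, \qquad h(0)=q, \qquad h'(0)=R\xi,
\end{equation}
with $R>0$ arbitrarily large.

\begin{defn}
A domain of the form (\ref{union}) is a Short $\mathbb{C}^k$ if its Kobayashi metric is identically zero and it carries a plurisubharmonic (psh) function which is bounded above and not constant.
\end{defn}

Unions of this kind were studied by Forn\ae ss and Sibony \cite{FS} in connection with the {\it union problem}. In dimension two they showed that $\Omega$ is biholomorphic to $B$ or to $\Delta\times\mathbb{C}$ unless its Kobayashi metric is identically zero. The remaining case includes $\mathbb{C}^k$ and the Fatou--Bieberbach domains, and Forn\ae ss \cite{F} discovered that Short $\mathbb{C}^k$'s occur as well. The purpose of this note is to give a simpler proof of the following theorem of Forn\ae ss and Pal \cite{FP}, which covers all of these domains.

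\begin{thm}\label{volume}
Let $\Omega\subseteq\mathbb{C}^k$ be as in (\ref{union}) and assume that its Kobayashi metric vanishes identically. Then the Bergman space
\[
A^2(\Omega)=\left\{f \text{ holomorphic on } \Omega: \int_\Omega \lvert f\rvert^2<\infty\right\}
\]
is $\{0\}$, and $\Omega$ has infinite volume. In particular, this holds for every Short $\mathbb{C}^k$.
\end{thm}

The proof in \cite{FP} rests on showing that the Jacobians at the origin of normalized biholomorphisms $\phi_i:B\rightarrow\Omega_i$ tend to infinity. First, large discs are perturbed and the sphere of tangent directions is covered by finitely many open sets, so that one $\Omega_i$ contains large discs in all directions. Next, the Schwarz lemma shows that $\phi_i'(0)$ expands all vectors uniformly. A matrix estimate then bounds the Jacobian from below. Finally, a change of variables and the mean value inequality give a contradiction at a point where $f\neq 0$. The later paper \cite{FP2} treats more general unions, but in the case of vanishing Kobayashi metric it appeals to \cite{FP}. We know of no other proof in the literature.

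Our proof imitates the observation that $\mathbb{C}^k$ has infinite volume because it is unchanged by the dilation $z\mapsto z/2$. It leads directly to the inequality
\[
\int_\Omega\lvert f\rvert^2\leq 4^{-k}\int_\Omega\lvert f\rvert^2 .
\]
One application of Montel's theorem takes the place of the first three steps above. No uniformity in the tangent direction is needed, and the size of the Jacobians plays no role.

\medskip
\no
{\it A remark on the ingredients:}
Each of them is known. Passing to a limit of the maps $\Omega_i\rightarrow B$ is the standard device in the union problem (see \cite{FS}), and the fact that the limit is constant in our situation appears in \cite[Section 2]{FP2}, where it is used to construct exhaustions by balls. The change of variables is the one in \cite{FP}, and inequality (\ref{half}) below is the classical monotonicity of integral means. Our contribution is to combine them so that the integral is compared with itself rather than with a value of $f$.

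\medskip
The Kobayashi metric enters the proof only to show that a bounded holomorphic map is constant. This gives an extension as a by-product. Let us call a measure on a complex manifold {\it log-psh} if in local holomorphic coordinates it has the form $e^u\,dV$, with $u$ psh or identically $-\infty$. A change of coordinates adds a pluriharmonic function to $u$, so the notion is well defined.

\begin{thm}\label{measure}
Let $D$ be the unit ball or the unit polydisc in $\mathbb{C}^k$. Let $M$ be a complex manifold which is the union of an increasing sequence of open sets biholomorphic to $D$, and on which all bounded holomorphic functions are constant. Then every log-psh measure on $M$ has total mass $0$ or $\infty$.
\end{thm}

Taking the measure $\lvert f\rvert^s\,dV$ gives:

\begin{cor}
If $\Omega$ is as in Thm.\ \ref{volume} and $0<s<\infty$, then $L^s(\Omega)$ contains no holomorphic function other than $0$.
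\end{cor}

\section{Balls of half the radius: Proof of Thm.\ \ref{volume}}

\begin{proof}
{\it Step 1: The half balls fill out $\Omega$.}
Fix $p\in\Omega_1$. Since the automorphisms of $B$ act transitively, there are biholomorphisms $\psi_i:\Omega_i\rightarrow B$ with $\psi_i(p)=0$. By Montel's theorem we may assume, after passing to a subsequence, that $\psi_i$ converges locally uniformly on $\Omega$ to a holomorphic map $\psi$ with $\lVert\psi\rVert\leq 1$. For $h$ as in (\ref{discs}), Cauchy's estimate for $\psi\circ h$ gives $\lVert\psi'(q)\xi\rVert\leq 1/R$. Hence $\psi'\equiv 0$, and so $\psi\equiv\psi(p)=0$. Thus each point of $\Omega$ lies in
\[
U_i=\psi_i^{-1}\left(\tfrac12 B\right)
\]
for all large $i$.

\medskip
\no
{\it Step 2: They carry at most $4^{-k}$ of the integral.}
The monomials are orthogonal on every ball centered at the origin. So for $g=\sum_\alpha a_\alpha z^\alpha\in A^2(B)$,
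\begin{equation}\label{half}
\int_{\frac12 B}\lvert g\rvert^2=\sum_\alpha 4^{-k-\lvert\alpha\rvert}\int_B\lvert a_\alpha z^\alpha\rvert^2\leq 4^{-k}\int_B\lvert g\rvert^2 .
\end{equation}
Let $f\in A^2(\Omega)$ and take $g=(f\circ\phi_i)\det\phi_i'$, where $\phi_i=\psi_i^{-1}$. After a change of variables, (\ref{half}) reads $\int_{U_i}\lvert f\rvert^2\leq 4^{-k}\int_{\Omega_i}\lvert f\rvert^2$. By Step 1 and Fatou's lemma,
\[
\int_\Omega\lvert f\rvert^2\leq\liminf_{i\rightarrow\infty}\int_{U_i}\lvert f\rvert^2\leq 4^{-k}\int_\Omega\lvert f\rvert^2 .
\]
The integral is finite, so $f\equiv 0$. In particular $1\notin A^2(\Omega)$, i.e., $\Omega$ has infinite volume.
\end{proof}

\section{Log-psh measures: Proof of Thm.\ \ref{measure}}

\begin{proof}
Let $M_1\subseteq M_2\subseteq\cdots$ be the given open sets and fix $p\in M_1$. Since $D$ is homogeneous, there are biholomorphisms $\psi_i:M_i\rightarrow D$ with $\psi_i(p)=0$. After passing to a subsequence, they converge to a bounded holomorphic map on $M$, which is constant by hypothesis and hence is $0$. So each point of $M$ lies in $U_i=\psi_i^{-1}(\frac12 D)$ for all large $i$.

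Let $\mu$ be a log-psh measure on $M$. In the chart $\psi_i$ it has a psh density $v\geq 0$ on all of $D$, because two psh functions that agree almost everywhere are equal. For $z\in D$, the function $\lambda\mapsto v(\lambda z)$ is subharmonic near $\overline{\Delta}$, so its circular means increase with the radius:
\[
\int_0^{2\pi}v\left(e^{\sqrt{-1}\,t}z/2\right)dt\leq\int_0^{2\pi}v\left(e^{\sqrt{-1}\,t}z\right)dt .
\]
Integrate over $z\in D$. Since rotations preserve $D$ and $dV$, we obtain
\[
\int_{\frac12 D}v\,dV=4^{-k}\int_D v(z/2)\,dV(z)\leq 4^{-k}\int_D v\,dV ,
\]
i.e., $\mu(U_i)\leq 4^{-k}\mu(M_i)$. Fatou's lemma now gives $\mu(M)\leq 4^{-k}\mu(M)$, so $\mu(M)$ is $0$ or $\infty$.
\end{proof}

\end{document}
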